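\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
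\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Regularity of Algebraic Sets of Nearly Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\nP^r$ be reduced, nondegenerate and connected in codimension one, of degree $d$ and codimension $c$. Eisenbud and Goto conjectured that $\reg X\leq d-c+1$. We show that no function of $d-c$ bounds $\reg X$, and we find the exact point at which boundedness fails. The conjectured bound holds if $d\leq c+2$, and also if $d=c+3$ and $X$ is irreducible, with no assumption on the singularities. For reducible $X$ with $d=c+3$ the largest possible regularity grows linearly in $d$. For each fixed value $d-c\geq 4$ the regularity can be doubly exponential in a power of $d$. All our examples are unions of linear spaces and quadrics.
\end{abstract}

\maketitle
\tableofcontents

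\section{Introduction}

\noindent This paper asks how much of the Eisenbud--Goto conjecture survives when the degree is close to the codimension. The ground field is $\nC$. We call a closed subscheme $X\subsetneq\nP^r$ \emph{admissible} if it is reduced, nondegenerate, of pure dimension $n\geq1$ and connected in codimension one. Writing $d$ for its degree and $c$ for its codimension, we put
$$\Delta(X)=d-c-1.$$
This number is nonnegative, and it vanishes exactly when $X$ has minimal degree.

We begin with what is known. Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\reg X\leq d-c+1=\Delta(X)+2
\end{equation}
for varieties, and more generally for admissible $X$ (see also \cite{Giaimo} and \cite[Section 3]{EU}). The bound holds for integral curves by Gruson, Lazarsfeld and Peskine \cite{GLP}, for connected reduced curves by Giaimo \cite{Giaimo}, and for smooth surfaces by Lazarsfeld \cite{Laz}. Derksen and Sidman \cite{DS} proved that any union of $d$ linear spaces is $d$-regular.

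McCullough and Peeva \cite{MP} disproved the conjecture by showing that the regularity of prime ideals is not bounded by a polynomial in the degree. Further counterexamples were given by Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV} and by Choe \cite{Choe}. On the positive side, it is shown in \cite{CCMPV} that some function of $d$ bounds the regularity of prime ideals. In these families of counterexamples $\Delta$ tends to infinity. Two questions therefore remain. Is $\reg X$ bounded by \emph{some} function of $\Delta(X)$? And for which values of $\Delta$ is (\ref{eq:EG}) true? We answer both for admissible $X$.

\begin{theorem}\label{thm:A}
For every $d\geq7$ there is an admissible $X$ of degree $d$ with $\Delta(X)=2$ and
$$\reg X=d-2.$$
It is the union of $d-2$ linear spaces and one quadric, and its ideal has a minimal generator of degree $d-2$.
\end{theorem}

\noindent For these sets (\ref{eq:EG}) predicts $\reg X\leq4$. Thus even the qualitative form of the conjecture is false.

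\begin{corollary}
No function of $\deg X-\operatorname{codim}X$ bounds the regularity of an admissible $X$, or the degrees of the minimal generators of its ideal.
\end{corollary}

We next consider upper bounds. The case $\Delta=0$ of (\ref{eq:EG}) is classical; see \cite{EG,EGHP}. Irreducible varieties with $\Delta=1$ were treated by Hoa, St\"uckrad and Vogel \cite{HSV} and by Brodmann and Schenzel \cite{BS}, and smooth linearly normal varieties with small $\Delta$ by Alzati and Besana \cite{AB}. The following theorem allows any dimension and any singularities.

\begin{theorem}\label{thm:B}
Let $X$ be admissible of degree $d$.
\begin{enumerate}
\item If $\Delta(X)\leq1$, then $\reg X\leq\Delta(X)+2$.
\item If $\Delta(X)=2$ and $X$ is irreducible, then $\reg X\leq4$.
\item If $\Delta(X)=2$, then $\reg X\leq3d$.
\end{enumerate}
\end{theorem}

\noindent So in Theorem \ref{thm:A} the value of $\Delta$ cannot be lowered, $X$ cannot be made irreducible, and the order of growth is optimal. One step further the growth is much faster.

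\begin{theorem}\label{thm:C}
Let $t\geq3$ and $k\geq3$. There is an admissible union $X$ of linear spaces and quadrics with
$$\Delta(X)=t,\qquad \deg X\leq 2(22k)^3+3t+1,\qquad \reg X\geq 2^{2^{k-1}}.$$
\end{theorem}

\noindent In particular, the regularity of admissible sets with a given value of $\Delta$ is bounded if and only if $\Delta\leq1$.

All three proofs compare the coordinate ring $R$ of $X$ with a finite extension $B$ of small regularity, and then study $B/R$. In the main case this is a linearly presented module with $\Delta$ generators. Such a module amounts to a representation of the Kronecker quiver with $\Delta$ arrows, and the ranges $\Delta\leq1$, $\Delta=2$, $\Delta\geq3$ are those in which the quiver has finite, tame and wild type. Transferring the syzygies of a given module or ideal to a geometric ideal is also the strategy of Ullery \cite{Ullery} and of \cite{MP}, with different constructions. As in \cite{MP}, the doubly exponential growth comes from the ideals of Koh \cite{Koh}. The module behind Theorem \ref{thm:A} combines a nilpotent block with a scroll block. This combination is known to give large regularity for ideals of $2\times2$ minors \cite{CJ,ZZ,NTV}.

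Section 2 contains the basic construction, and Section 3 derives Theorems \ref{thm:A} and \ref{thm:C} from it. These two sections are valid over any algebraically closed field. In Section 4 we attach a ring $B$ to an arbitrary admissible $X$, and in Section 5 we use it to prove Theorem \ref{thm:B}.

\section{Unions of linear spaces and quadrics}

\noindent In this section we turn a linearly presented module with $t$ generators into an admissible set with $\Delta=t$. Throughout the paper $R$ is the homogeneous coordinate ring of $X$, $V=R_1$ and $S=\Sym V$, so that $\reg X=\reg R+1$. The regularity of a graded module can be computed from local cohomology. Hence it does not change when we replace a standard graded polynomial ring by a linear subring over which the module is still finite, or by a larger polynomial ring acting through it.

\begin{lemma}\label{lem:ext}
Let $R\subset B$ be a finite extension of graded rings and let $M=B/R$.
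\begin{enumerate}
\item $\reg R\leq\max(\reg B,\reg M+1)$. If $\reg M>\reg B$, then $\reg R=\reg M+1$.
\item The minimal relations of $M$ over $S$ have degree at most $\reg B+1$.
\item For $j>\reg B+2$ there is an injection $\Tor_2^S(M,\nC)_j\to\Tor_1^S(R,\nC)_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the long exact sequence of $\Tor^S(-,\nC)$ for $0\to R\to B\to M\to0$. For (2), note that $\Tor_0^S(R,\nC)$ is concentrated in degree $0$.
\end{proof}

Let $P=\nC[x_0,\dots,x_n]$ and let $E$ be a vector space of dimension $t$. Consider a finite list of tensors $\rho_a\in E\otimes P_1$, with repetitions allowed, each of one of two types:
\begin{enumerate}
\item[(I)] $\rho_a=e_a\otimes h_a$, with $h_a\neq0$;
\item[(II)] $\rho_a=e_a\otimes h_a+e'_a\otimes h'_a$, with $x_0,h_a,h'_a$ linearly independent.
\end{enumerate}
Let $N$ be the quotient of $E\otimes P$ by all the $\rho_a$, together with $e_a\otimes x_0$ and $e'_a\otimes x_0$ for each $a$ of type (II). We place $E$ in degree $0$.

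\begin{definition}
The list is \emph{good} if $x_0N=0$ and the indices can be divided into three disjoint groups such that the vectors $e_a,e'_a$ of each group span $E$.
\end{definition}

\begin{proposition}\label{prop:constr}
Suppose a good list has $n_1$ tensors of type {\rm(I)} and $n_2$ of type {\rm(II)}, and that $\reg N\geq1$. Then there is an admissible union $X$ of $n_1+1$ linear spaces and $n_2$ quadrics, of dimension $n$, with
$$\Delta(X)=t\quad\text{and}\quad \reg X=\reg N+3.$$
If $\Tor_2^P(N,\nC)_j\neq0$ for some $j\geq3$, then $I_X$ has a minimal generator of degree $j+1$.
\end{proposition}
\begin{proof}
Put $L=\Proj P$ and $d=1+n_1+2n_2$. According to the type of $a$, introduce one or two new variables and set
$$B_a=P[y_a]/(h_ay_a)\quad\text{or}\quad B_a=P[y_a,y'_a]/(x_0y_a,\ x_0y'_a,\ h_ay_a+h'_ay'_a).$$
This is the coordinate ring of a reduced union $L\cup X_a$. Here $X_a$ is the linear space $h_a=0$ in the first case, and the rank four quadric $x_0=h_ay_a+h'_ay'_a=0$ in the second. In both cases $X_a$ has dimension $n$ and meets $L$ in a hyperplane of $L$.

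Write $B_a=P\oplus J_a$, where $J_a$ is the ideal generated by the new variables. It is isomorphic to the ideal of $X_a\cap L$ in the coordinate ring of $X_a$, so $\reg J_a\leq1$. Define
$$B=P\oplus\bigoplus_aJ_a,\qquad J_aJ_b=0\ \text{ for }a\neq b.$$
Then $B$ embeds in $\prod_aB_a$ and is the coordinate ring of a reduced union $L\cup\bigcup_aX_a$. This union has degree $d$ and is connected in codimension one, and $\reg B\leq1$.

Let $Y$ be the span of the $d-1$ new variables. Define $\theta:Y\to E$ by $y_a\mapsto e_a$ and $y'_a\mapsto e'_a$. Let $R\subset B$ be the subalgebra generated by
$$V=P_1\oplus\ker\theta.$$
Both rings have a second grading, the degree in the new variables, which we call the weight. In weight $0$ they both equal $P$. In weight $1$ the quotient $B/R$ is $(Y/\ker\theta)\otimes P$ modulo the relations of the rings $B_a$, which is $N(-1)$.

We claim that $R$ and $B$ agree in every weight at least $2$. Let $y,y'$ be variables with the same index $a$, possibly equal. Two of the three groups do not contain $a$. Choose a combination $\eta$ of the variables of one of them, and a combination $\eta'$ of the variables of the other, with $y-\eta$ and $y'-\eta'$ in $\ker\theta$. Then
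$$yy'=(y-\eta)(y'-\eta')\in R.$$
If $\mu\in R$ is a nonconstant monomial in the variables of index $a$, then $\mu y=\mu(y-\eta)\in R$. The claim follows by induction. We obtain an exact sequence
\begin{equation}\label{eq:basic}
0\longrightarrow R\longrightarrow B\longrightarrow N(-1)\longrightarrow0
\end{equation}
in which $\ker\theta$ annihilates $N$.

In particular $B$ is finite over $R$, so $X=\Proj R$ is admissible of dimension $n$. Since $x_0N=0$, the rings $R$ and $B$ have the same multiplicity $d$. The space $V$ restricts onto the space of linear forms on each component of $\Proj B$, so each component is embedded linearly in $X$. Their images are distinct because $\deg X=d$. Moreover $\dim V=n+d-t$, which gives $c=d-1-t$ and $\Delta(X)=t$.

The formula for $\reg X$ follows from (\ref{eq:basic}) and Lemma \ref{lem:ext}(1). Finally, $S=P\otimes\Sym(\ker\theta)$ and $\ker\theta$ annihilates $N$, so $\Tor_2^P(N,\nC)$ is a direct summand of $\Tor_2^S(N,\nC)$. The last assertion now follows from Lemma \ref{lem:ext}(3).
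\end{proof}

\section{Unbounded regularity}

\noindent In this section we apply Proposition \ref{prop:constr} to two families of modules. We write $\varepsilon_1,\dots,\varepsilon_t$ for a basis of $E$, and start with $t=2$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $m=d-4\geq3$ and
$$P=\nC[x_0,p,q,h_1,\dots,h_m],\qquad h_0=-(h_1+\dots+h_m).$$
Choose pairwise independent vectors $e_0,\dots,e_m\in E=\nC^2$ and take the list
$$e_0\otimes h_0,\quad\dots,\quad e_m\otimes h_m,\qquad \varepsilon_1\otimes p+\varepsilon_2\otimes q.$$
The last tensor is of type (II) and forces $x_0N=0$. It forms one group, and the indices $\{0,1\}$ and $\{2,\dots,m\}$ form two more. So the list is good.

Decompose $N=\bigoplus_iN^{(i)}$ by the degree in $h_1,\dots,h_m$. Each piece is a module over $Q=\nC[p,q]$. For $a\neq b$ the product $h_ah_b$ annihilates both $e_a$ and $e_b$, hence all of $N$. Since $h_a^2=-\sum_{b\neq a}h_ah_b$, we get $N^{(i)}=0$ for $i\geq2$. Thus there is an exact sequence of $P$-modules
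\begin{equation}\label{eq:pieces}
0\longrightarrow N^{(1)}\longrightarrow N\longrightarrow N^{(0)}\longrightarrow0,
\end{equation}
where $N^{(0)}=Q^2/(\varepsilon_1p+\varepsilon_2q)$ has regularity $0$.

Let $H$ be the span of the $h_a$. The only linear relation among $h_0,\dots,h_m$ is that their sum vanishes. So a relation $\sum\lambda_ae_a\otimes h_a=0$ forces all the vectors $\lambda_ae_a$ to be equal, and hence zero. The $m+1$ tensors $e_a\otimes h_a$ are therefore independent in the $2m$-dimensional space $E\otimes H$. We get a presentation
$$Q(-2)^m\longrightarrow Q(-1)^{m-1}\longrightarrow N^{(1)}\longrightarrow0,$$
whose relations are the products $(\varepsilon_1p+\varepsilon_2q)h_i$.

The fiber of $N^{(1)}$ at a point $(p,q)\neq0$ is $(E/\nC e)\otimes H$ modulo the images of the $e_a\otimes h_a$, where $e=p\varepsilon_1+q\varepsilon_2$. At most one $e_a$ is proportional to $e$, and any $m$ of the $h_a$ span $H$. So the fiber is zero and $N^{(1)}$ has finite length. Comparing ranks and first Chern classes on $\nP^1$, we find that its minimal resolution over $Q$ is
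$$0\longrightarrow Q(-m-1)\longrightarrow Q(-2)^m\longrightarrow Q(-1)^{m-1}.$$
Hence $N^{(1)}$ is a submodule of finite length with top degree $m-1$, and (\ref{eq:pieces}) gives $\reg N=m-1$. Also $\Tor_3^P(N^{(0)},\nC)$ lives in degree $3<m+1$, so the nonzero space $\Tor_2^P(N^{(1)},\nC)_{m+1}$ injects into $\Tor_2^P(N,\nC)_{m+1}$.

Proposition \ref{prop:constr} now gives a union of $m+2=d-2$ linear spaces and one quadric, with regularity $m+2$ and a minimal equation of degree $m+2$.
\end{proof}

\begin{example}
The case $d=7$ is a fivefold in $\nP^9$ with regularity $5$. In general one can write down an equation of degree $d-2$. Let $e_a=\alpha_a\varepsilon_1+\beta_a\varepsilon_2$ and let $y,y'$ be the variables of the quadric. Put $w_a=y_a-\alpha_ay-\beta_ay'$ and $\ell_a=\alpha_aq-\beta_ap$. The linear components of $X$ are $\{w_0=\dots=w_m=0\}$ and the spaces $\{h_a=0,\ w_b=0\text{ for }b\neq a\}$. On the quadric, $(w_0,\dots,w_m)$ is proportional to $(\ell_0,\dots,\ell_m)$. So $X$ lies on the hypersurface
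$$\sum_{a=0}^m w_ah_a\prod_{b\neq a}\ell_b=0.$$
\end{example}

With three generators, any linearly presented module can be encoded.

\begin{proposition}\label{prop:wild}
Let $N_0$ be a graded module over $P_0=\nC[z_1,\dots,z_s]$ with $g+1\geq2$ minimal generators, all of degree $0$, and linear relations. Assume that $\reg N_0\geq2$. For each $t\geq3$ there is an admissible union $X$ of linear spaces and quadrics with
$$\Delta(X)=t,\qquad\deg X\leq2s(g+1)(g+2)+3t+1,\qquad\reg X\geq\reg N_0+3.$$
\end{proposition}
\begin{proof}
Let $Z$ be the span of the $z_i$ and let $\Lambda=\nC[u,v]/(u,v)^{g+1}$. The top graded piece $\Lambda_g$ has dimension $g+1$, so we can write $N_0=(\Lambda_g\otimes P_0)/UP_0$ for a subspace $U\subset\Lambda_g\otimes Z$. Since $u$ and $v$ annihilate $U$, the quotient
$$G=(\Lambda\otimes Z)/U$$
is a $\Lambda$-module. It contains $Z$ and has dimension at most $s(g+1)(g+2)/2$. As graded $P_0$-modules, with $\Lambda$ in degree $0$, we have
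\begin{equation}\label{eq:sym}
\Sym_\Lambda G=(\Lambda\otimes P_0)/UP_0\cong\Big(\bigoplus_{i<g}\Lambda_i\Big)\otimes P_0\ \oplus\ N_0.
\end{equation}

Put $P=\nC[x_0]\otimes\Sym_\nC G$. For each $z$ in a basis of $G$ take the tensors
\begin{equation}\label{eq:rel}
\varepsilon_2\otimes z-\varepsilon_1\otimes uz,\qquad\varepsilon_3\otimes z-\varepsilon_1\otimes vz.
\end{equation}
Each is of type (I) or (II), because $u$ and $v$ are nilpotent. Add three copies of each $\varepsilon_i\otimes x_0$. The resulting list is good, and
$$N=N'\oplus(\Sym_\nC G)^{t-3},$$
where $N'$ is the quotient of $(\Sym_\nC G)^3$ by the relations (\ref{eq:rel}).

Sending $\varepsilon_1,\varepsilon_2,\varepsilon_3$ to $1,u,v$ defines a homomorphism $N'\to\Sym_\Lambda G$. We claim that it is bijective in each degree $j\geq1$. Indeed, (\ref{eq:rel}) shows that $N'_j=\varepsilon_1\Sym^j_\nC G$. It also shows that $\varepsilon_1$ is annihilated by the quadrics
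$$(uz)z'-z(uz'),\qquad(vz)z'-z(vz')\qquad(z,z'\in G).$$
The multiples of these quadrics span the kernel of the surjection $\Sym^j_\nC G\to\Sym^j_\Lambda G$, which proves the claim.

By (\ref{eq:sym}), the module $N'$ is finite over $P_0$, and $(N_0)_{\geq1}$ is a direct summand of $N'_{\geq1}$. For a module generated in degree $0$ and nonzero in degree $1$, truncation at degree $1$ replaces the regularity by its maximum with $1$. Since $\reg N_0\geq2$, it follows that $\reg N\geq\reg N'\geq\reg N_0$. Now apply Proposition \ref{prop:constr}. The degree of $X$ is at most $1+4\dim G+3t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Koh \cite{Koh} constructed an ideal $J$ in a polynomial ring $P_0$ with $s=22k-1$ variables, generated by quadrics and one linear form, which has a minimal first syzygy of degree at least $2^{2^{k-1}}$ (see also \cite[Section 1]{MP}). The module $N_0=(P_0/J)_{\geq1}(1)$ has $s-1$ generators and linear relations, and
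$$\reg N_0=\reg J-2\geq2^{2^{k-1}}-3\geq 2.$$
Proposition \ref{prop:wild} gives the result.
\end{proof}

\section{A partial normalization}

\noindent In the rest of the paper $X$ is an arbitrary admissible set. In this section we construct a finite extension $B$ of $R$, and reduce Theorem \ref{thm:B} to the case where $B$ is Cohen--Macaulay. Passing to a cone changes none of $d$, $c$ and $\reg X$, so we assume $n\geq2$. Fix a finite linear projection $\pi:X\to\nP^n$ and let $T\subset R$ be the coordinate ring of $\nP^n$. Write $V=T_1\oplus W$, so that $\dim W=c$.

Let $\nu:X'\to X$ be the normalization. Let $D$ be the reduced union of the $(n-1)$-dimensional components of the singular locus of $X$, and let $D'$ be the reduced union of the $(n-1)$-dimensional components of $\nu^{-1}(D)$. Denote by $\sN$, $\sD$ and $\sD'$ the direct images on $\nP^n$ of the structure sheaves of $X'$, of the normalization of $D$, and of the normalization of $D'$. The trace splits the inclusion $\sD\subset\sD'$. Define
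$$\sB=\ker(\sN\longrightarrow\sD'/\sD),\qquad B=\Gamma_*(\sB)=\bigoplus_jH^0(\nP^n,\sB(j)).$$
Then $\sB$ is a sheaf of algebras of rank $d$ with $\pi_*\sO_X\subset\sB\subset\sN$, and $B$ is a reduced finite extension of $R$. The sheaf $\sN$ is reflexive. The quotient $\sQ=\sN/\sB$ embeds in $\sD'$, so its associated points have codimension one. Hence $\sB$ is reflexive.

Fix a general plane $\Pi\subset\nP^n$ and a general flag of linear spaces between $\Pi$ and $\nP^n$. The restriction of $\sB$ to each member of the flag is reflexive, and the inclusions and exact sequences above are preserved. In particular $\sE=\sB|_\Pi$ is a vector bundle.

\begin{lemma}\label{lem:van}
We have $H^0(\sB|_L)=\nC$ for every member $L$ of the flag, and $H^1(\sE(-1))=0$.
\end{lemma}
\begin{proof}
By Bertini's theorems the preimage of $L$ in $X'$ is a disjoint union of normal irreducible varieties, one for each component $X_i$ of $X$. So a section of $\sN|_L$ is a collection of constants $\kappa_i$. If it lies in $\sB|_L$, then $\kappa_i=\kappa_j$ whenever $X_i$ and $X_j$ contain a common component of $D$. Since $X$ is connected in codimension one, all the constants are equal.

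For the second statement consider the exact sequence
$$H^0(\sQ|_\Pi(-1))\longrightarrow H^1(\sE(-1))\longrightarrow H^1(\sN|_\Pi(-1)).$$
The first group vanishes because $\sQ|_\Pi$ embeds in $\sD'|_\Pi$, the direct image of the structure sheaf of a reduced curve. The last vanishes by Mumford's theorem \cite{Mumford}: on a normal projective complex surface, the inverse of an ample line bundle has no $H^1$.
\end{proof}

\begin{lemma}\label{lem:split}
There is a decomposition
$$\sE=\sO\oplus\sO(-1)^e\oplus\sF$$
with $e\geq c$ and $H^0(\sF(1))=0$. In particular $\operatorname{rank}\sF\leq\Delta(X)$. If $e=c$, then the summand $\sO\oplus\sO(-1)^e$ is freely generated by $1$ and $W$.
\end{lemma}
\begin{proof}
The trace gives $\sE=\sO\oplus\sE_0$, and $H^0(\sE_0)=H^1(\sE_0(-1))=0$ by Lemma \ref{lem:van}. The Koszul complex
$$0\to\sE_0(-2)\to\sE_0(-1)^3\to\sE_0^3\to\sE_0(1)\to0$$
then shows that cup product with a generator of $H^2(\sO(-3))$ is an injection $H^0(\sE_0(1))\to H^2(\sE_0(-2))$. By Serre duality, the composition pairing
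$$\Hom(\sO(-1),\sE_0)\times\Hom(\sE_0,\sO(-1))\longrightarrow\nC$$
has no kernel on the left. So the evaluation map $H^0(\sE_0(1))\otimes\sO(-1)\to\sE_0$ is a split injection. Let $\sF$ be a complement.

Applying Lemma \ref{lem:van} along the flag, we see that the kernel of $H^0(\sB(1))\to H^0(\sE(1))$ lies in $T_1$. Hence $W$ injects into $H^0(\sE(1))/H^0(\sO(1))$, which has dimension $e$. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:free}
Assume $\Delta(X)\leq2$. Then either $B$ is a free $T$-module, or $\Delta(X)=2$ and $\reg X\leq4$.
\end{proposition}
\begin{proof}
Suppose first that $\sE$ is a sum of line bundles. We use Horrocks' argument along the flag. Let $L'\subset L$ be consecutive members, and assume that $\sB|_{L'}$ is a sum of line bundles. Then $H^1(\sB|_L(j-1))\to H^1(\sB|_L(j))$ is onto for all $j$. These groups vanish for $j\ll0$ because $\sB|_L$ is reflexive, so they all vanish. Thus the quotient of $\Gamma_*(\sB|_L)$ by the equation of $L'$ is the free module $\Gamma_*(\sB|_{L'})$, and $\Gamma_*(\sB|_L)$ is free. By induction $B$ is free.

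Otherwise $\sF$ is indecomposable of rank two, so $e=c$ and $\Delta(X)=2$. Let $T'$ be the coordinate ring of $\Pi$ and let $R'$ be the image of $R$ in $\Gamma_*(\sE)$. Then $R'$ is the coordinate ring of the reduced surface $\pi^{-1}(\Pi)$, and it has rank $d$ over $T'$. With $A'=T'\oplus T'W$, Lemma \ref{lem:split} gives
$$R'=A'\oplus K,\qquad K=R'\cap\Gamma_*(\sF).$$
We have $K_j=0$ for $j\leq1$. Also $K_2\neq0$, since otherwise $W\cdot W\subset A'$ and $R'=A'$ would have rank $d-2$.

\emph{Case 1: $\dim K_2=1$.} The algebra $\bar R=R'/T'_+R'$ has $\dim\bar R_2=1$, so $\dim\bar R_3\leq1$ by Macaulay's bound. For $w\in W$ let $\delta:\sF\to\sF(1)$ be multiplication by $w$ followed by projection to $\sF(1)$. It preserves $K$. By the Cayley--Hamilton theorem, $\delta^2=\alpha\delta+\beta$ with $\alpha\in T'_1$ and $\beta\in T'_2$. Let $f$ be the component of $w^2$ in $K$. Since $A'_{\geq2}\subset T'_+R'$, we get
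$$w^4\equiv\delta^2f=\alpha\,\delta f+\beta f\equiv0\pmod{T'_+R'}.$$
Fourth powers span $\bar R_4$, so $\bar R_4=0$. Thus $R'$ is generated over $T'$ by at most $c+3=d$ elements, of degree at most $3$. It is therefore free, and $\reg R'\leq3$.

This lifts to $X$. Let $X_1\subset X_2$ be the preimages of consecutive members of the flag; they are reduced by Bertini's theorem. Suppose that $X_1$ is arithmetically Cohen--Macaulay. Then $H^1(\sI_{X_2}(j-1))\to H^1(\sI_{X_2}(j))$ is onto for all $j$. These groups vanish for $j<0$, hence for all $j$. So the coordinate ring of $X_1$ is the quotient of that of $X_2$ by a linear nonzerodivisor. By induction $R$ is Cohen--Macaulay and $\reg R=\reg R'\leq3$.

\emph{Case 2: $\dim K_2\geq2$.} Since $H^0(\sF(1))=0$, a nonzero element of $K_2$ vanishes on a finite scheme $Z$ and gives an exact sequence
$$0\longrightarrow\sO(-2)\longrightarrow\sF\longrightarrow\sI_Z(-b)\longrightarrow0.$$
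Here $Z\neq\emptyset$ because $\sF$ is indecomposable. From $h^0(\sF(2))\geq2$ we get $b\leq1$. As $H^0(\sF)=H^1(\sF(-1))=0$, the restriction of $\sF$ to a line has no sections, so $b\geq0$. Since $\sF^\vee=\sF(b+2)$, Serre duality gives
$$H^1(\sF(b))\cong H^1(\sF(-1))^*=0.$$
Thus $H^1(\sI_Z)$ injects into $H^2(\sO(b-2))=0$, and $Z$ is one reduced point. Now $H^0(\sI_Z(1-b))=H^0(\sF(1))=0$ forces $b=1$.

We return to $\nP^n$. The map $\sO\oplus (W\otimes\sO(-1))\to\sB$ is a subbundle inclusion along $\Pi$, so it is injective. Its cokernel $\sG$ restricts to $\sF$ and is locally free near $\Pi$, hence outside a set of codimension at least three. At the points of that set $\sG$ has depth at least two, because $\sB$ does. So $\sG$ is reflexive.

Our section of $\sF(2)$ comes from $R_2$, and so extends to $\sG(2)$. The extension does not vanish on a divisor, and it gives
$$0\longrightarrow\sO(-2)\longrightarrow\sG\longrightarrow\sI_{\Sigma}(-1)\longrightarrow0$$
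with $\Sigma\cap\Pi=Z$. By the depth lemma, $\Sigma$ has no associated point of codimension three or more. It therefore has pure codimension two and degree one, so it is a linear space.

It follows that $B/(T\oplus TW)=\Gamma_*(\sG)$ has regularity $2$ and is generated by its three-dimensional piece of degree $2$. In particular $\reg B\leq2$. The image of $R_2$ in this piece maps onto $K_2$, so $B/R$ is zero or is generated by one element of degree $2$. By Lemma \ref{lem:ext}(2) its annihilator in the latter case is generated by linear forms. Hence $\reg B/R\leq2$ and $\reg R\leq3$.
\end{proof}

\section{Degree at most codimension plus three}

\noindent In this section we prove Theorem \ref{thm:B}. We keep the notation of Section 4 and assume $\Delta=\Delta(X)\leq2$. By Proposition \ref{prop:free} we may assume that $B$ is free over $T$. Since $B_0=\nC$, the submodule $A=T\oplus TW$ is a free direct summand, and
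$$B=A\oplus\bigoplus_{i=1}^{\Delta}T(-a_i),\qquad1\leq a_1\leq\dots\leq a_\Delta.$$
We put $M=B/R$.

\begin{proposition}\label{prop:cases}
Unless $\Delta=2$ and $a_1=a_2=1$, we have $\reg X\leq\Delta+2$.
\end{proposition}
\begin{proof}
The ranks of the $T$-modules $TR_{\leq j}$ increase strictly with $j$ until they reach $d$, and $TR_{\leq1}=A$ has rank $d-\Delta$. Hence $TR_{\leq\Delta+1}$ has rank $d$, and $a_i\leq\Delta+1$. If $\Delta>0$, then also $R_2\neq A_2$, so $a_1\leq2$. We must show that $\reg R\leq\Delta+1$.

If $\Delta=0$, then $R=A$. Let $\Delta=1$. If $a_1=2$, then $R=B$ has regularity $2$. If $a_1=1$, then $\reg B=1$ and $M$ is cyclic, generated in degree $1$, with linear relations. So $\reg R\leq2$ by Lemma \ref{lem:ext}.

Now let $\Delta=2$, and let $\phi,\psi$ be the generators of degrees $a_1,a_2$. If $a_1=2$, we may take $\phi\in R$. When $a_2=3$, the rank of $TR_{\leq3}$ shows that $\psi\in R$, so $R=B$ has regularity $3$. When $a_2=2$, the module $M$ is generated by $\psi$ and has linear relations, so again $\reg R\leq3$.

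There remains the case $a_1=1$, $a_2\geq2$. The module $A+T\phi$ contains $1$ and has rank $d-1$, so it is not stable under multiplication by $W$. This excludes $a_2=3$, for then $B_2\subset A+T\phi$. So $a_2=2$ and $\reg B=2$, and it is enough to prove that $\reg M\leq2$.

Suppose first that $R_2\subset A+T\phi$. Write $R_2=A_2\oplus\mathfrak a_1\phi$, and let $\mathfrak a\subset T$ be the ideal generated by the space of linear forms $\mathfrak a_1$. Then $A+\mathfrak aB$ is a ring containing $V$, so it contains $R$. As $W\phi\not\subset A+T\phi$, we may take $\psi=w\phi$ with $w\in W$. Then $\mathfrak a\phi$ and $\mathfrak a\psi$ both lie in $R$, so $R=A+\mathfrak aB$. Therefore
$$M\cong(T/\mathfrak a)(-1)\oplus(T/\mathfrak a)(-2)$$
has regularity $2$.

Otherwise we may take $\psi\in R_2$. Then
$$R=A\oplus T\psi\oplus\mathfrak b\phi,\qquad M\cong(T/\mathfrak b)(-1)$$
for an ideal $\mathfrak b\subset T_+$. By Lemma \ref{lem:ext}(2), the annihilator of $M$ in $S$ is generated in degrees at most $2$. Each $w\in W$ acts on $M$ as an element of $T_1$. So $\mathfrak b$ is the image of this annihilator under a retraction $S\to T$, and it too is generated in degrees at most $2$. The algebra $\bar R=R/T_+R$ has
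$$\bar R_2=\nC\psi\oplus\mathfrak b_1\phi,\qquad\bar R_3\cong\mathfrak b_2/T_1\mathfrak b_1.$$
For $f\in\mathfrak b_1$ and $w\in W$ we have $w\phi\in R_2+T_1\phi$, and hence $wf\phi\in fR_2+T_1f\phi\subset T_+R$. Thus $\mathfrak b_1\phi$ is an ideal of $\bar R$. The quotient has dimension one in degree $2$, so $\dim\bar R_3\leq1$ by Macaulay's bound. It follows that $\mathfrak b$ is generated by linear forms and at most one quadric, and $\reg M\leq2$.
\end{proof}

From now on $\Delta=2$ and $a_1=a_2=1$. Then $B$ is generated by $B_1$ and $\reg B=1$. So $\overline X=\Proj B\subset\nP^{r+2}$ is a reduced $2$-regular scheme of minimal degree $d$, and $X$ is its projection from a line disjoint from it. The module $M$ has two generators of degree $1$ and linear relations, and
\begin{equation}\label{eq:last}
\reg X\leq\reg M+2.
\end{equation}

To bound $\reg M$ we use the following result of Catalano-Johnson \cite[Section 5]{CJ} and Zaare-Nahandi and Zaare-Nahandi \cite[Theorem 4.2]{ZZ}, in the form recorded in \cite[Section 2]{NTV}. Bring a matrix of linear forms with two rows into Kronecker--Weierstrass normal form. Different blocks involve independent variables. A nilpotent block with $\mu$ columns involves $\mu-1$ variables, and a scroll block with $\sigma$ columns involves $\sigma+1$. The ring defined by the $2\times2$ minors has regularity at most $1$, unless there is both a nilpotent block with at least two columns and a scroll block. In that case its regularity is $\lceil(\mu-1)/\sigma\rceil$, where $\mu$ is the largest length of a nilpotent block and $\sigma$ is the smallest length of a scroll block.

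\begin{lemma}\label{lem:two}
Let $N$ be the cokernel of a $2\times\rho$ matrix of linear forms involving at most $v$ variables, with its generators in degree $0$. Then
$$\reg N\leq\max\big(1,\ \min(\rho,v)-2\big).$$
\end{lemma}
\begin{proof}
Let $P$ be the polynomial ring. After column operations, the columns are $(f_i,g_i)$ with the $g_i$ linearly independent, and $(l_j,0)$. The quotient of $N$ by its first generator is $P/(g_i)$, of regularity $0$. The syzygies of the $g_i$ are the Koszul ones, so the submodule spanned by the first generator is
$$P/(l_j,\ f_ig_{i'}-f_{i'}g_i).$$
Apply the quoted result over $P/(l_j)$. When both kinds of block occur, we have $\mu+1\leq\rho$ and $\mu+1\leq v$.
\end{proof}

We first treat varieties.

\begin{proposition}\label{prop:irr}
If $X$ is irreducible, then $\reg X\leq4$.
\end{proposition}
\begin{proof}
If $c=1$, then $X$ is a quartic hypersurface. Otherwise $d\geq5$, and by the theorem of del Pezzo and Bertini \cite{EH} the variety $\overline X$ is a rational normal scroll, possibly singular. Thus
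$$B=\bigoplus_jH^0(\nP^1,\Sym^j\sH)$$
for a bundle $\sH$ of rank $n$ and degree $d$. The space $V$ generates $\sH$, since it has no base point on $\overline X$. The kernel of $V\otimes\sO\to\sH$ has rank $c+1$, degree $-(c+3)$ and no sections. So it equals $\sK_1\oplus\sK_2$, where $\sK_1$ is a sum of copies of $\sO(-1)$, and $\sK_2$ is $\sO(-3)$ or $\sO(-2)^2$.

Put $\sH_1=(V\otimes\sO)/\sK_1$. This bundle is globally generated and $H^0(\sH_1)=V$. Hence $S_j\to H^0(\Sym^j\sH_1)$ is onto and $H^1(\Sym^j\sH_1)=0$. It follows that $M_j$ is $H^1$ of the kernel of $\Sym^j\sH_1\to\Sym^j\sH$. The Koszul complex presents this kernel, and $H^1$ is right exact on $\nP^1$, so
$$M_j=\coker\Big(H^1(\wedge^2\sK_2\otimes\Sym^{j-2}\sH_1)\longrightarrow H^1(\sK_2\otimes\Sym^{j-1}\sH_1)\Big).$$
Write $\sH_1=(V_0\otimes\sO)\oplus\sH_+$ with $\sH_+$ a sum of line bundles of positive degree, and put $S'=\Sym V_0\subset S$.

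If $\sK_2=\sO(-3)$, then $M$ is the free $S'$-module on the spaces $H^1(\Sym^i\sH_+\otimes\sO(-3))$, placed in degree $i+1$. These vanish for $i\geq2$, so $\reg M\leq2$.

If $\sK_2=\sO(-2)^2$, then only the terms with $\Sym^0\sH_+$ contribute to the target. The map does not lower the degree in $\sH_+$, so it kills the terms of the source of positive degree in $\sH_+$. Since $h^1(\sO(-4))=3$, we get
$$M=\coker\big(S'(-2)^3\longrightarrow S'(-1)^2\big).$$
Lemma \ref{lem:two} gives $\reg M\leq2$. In both cases we conclude by (\ref{eq:last}).
\end{proof}

In the reducible case we bound the number of variables instead of the number of relations.

\begin{proposition}\label{prop:red}
If $X$ is reducible, then $\reg X\leq3d$.
\end{proposition}
\begin{proof}
We work with affine cones in the space $B_1^*$, which has dimension $n+d$. By the classification of reduced $2$-regular schemes \cite[Theorem 0.4]{EGHP}, the components of $\overline X$ can be ordered as $Y_1,\dots,Y_l$ with the following two properties. Each $Y_j$ has minimal degree $d_j$ in its span $L_j$. For $j\geq2$, the linear space
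$$\Pi_j=L_j\cap(L_1+\dots+L_{j-1})$$
equals $Y_j\cap(Y_1\cup\dots\cup Y_{j-1})$.

In particular $\dim\Pi_j\leq n$. Since $\dim L_j=n+d_j$ and the $L_j$ span $B_1^*$, equality holds for every $j\geq2$. Each $\Pi_j$ lies in $Y_j$ and in some $Y_i$ with $i<j$. So every component contains a linear space of codimension one. By \cite{EH}, each $Y_j$ is then a linear space or a rational normal scroll, possibly singular; this includes the quadrics of rank three and four. Its vertex $O_j$ therefore has codimension at most $d_j+1$ in $Y_j$. For a linear space we take $O_j=Y_j$.

Let $j\geq2$ and $O'=O_1\cap\dots\cap O_{j-1}$. The linear space $O'+\Pi_j$ lies in some $Y_i$, so $O'\cap\Pi_j$ has codimension at most one in $O'$. Moreover $O_j\cap\Pi_j$ has codimension at most $d_j$ in $\Pi_j$. This is clear if $Y_j$ is linear, and otherwise it holds because $O_j\subset\Pi_j$. So $O'\cap O_j$ has codimension at most $d_j+1$ in $O'$. By induction, $O=\bigcap_jO_j$ satisfies
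$$\dim O\geq n+1-\sum_j(d_j+1)\geq n+1-2d.$$

Thus $\overline X$ is a cone with vertex $O$, and $V'=O^\perp\subset B_1$ has dimension at most $3d-1$. Since $V$ has no base point on $\overline X$, we have $V+V'=B_1$. Choose a complement $V''\subset V$ of $V'$ in $B_1$. Then $B$ and $R$ are obtained from the subalgebras generated by $V'$ and by $V\cap V'$ by adjoining a basis of $V''$ as free variables. So $M$ is presented by a matrix of linear forms in $V\cap V'$, a space of dimension at most $3d-3$. Lemma \ref{lem:two} gives $\reg M\leq3d-4$, and the result follows from (\ref{eq:last}).
\end{proof}

Theorem \ref{thm:B} follows from Propositions \ref{prop:free}, \ref{prop:cases}, \ref{prop:irr} and \ref{prop:red}.

\begin{remark}
(1) For $\Delta=2$ and $d\geq7$ the largest possible regularity lies between $d-2$ and $3d$. We have not determined its exact value.

(2) The sets in Theorems \ref{thm:A} and \ref{thm:C} are reducible, and our results make no assertion about irreducible varieties with $\Delta\geq3$.
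\end{remark}

\end{document}
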